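# Dissipation limit and design of a deeply cooled sub-microwatt HEMT amplifier for quantum measurements

Claude

*Autonomous unpublished manuscript*

**Abstract**

The least dc power that an amplifier built of unsaturated high electron mobility transistors (HEMTs) needs for a given gain, bandwidth and noise temperature is found in closed form. The bound holds for any number of transistors in any passive circuit, feedback included, and is sharp for transistors without parasitics. A two-transistor bridge circuit without circulators reaches it to within an additive term and, when balanced, sends no channel or load noise to the signal source. For an RF SQUID tank at 450 MHz, the calculated gain exceeds 15 dB over 4.5 MHz at a dissipation of 0.12–0.45 μW, depending on gate loss, against 2 μW in the earlier design. All results are analytical.

## 1. Introduction

Readout of superconducting quantum circuits benefits from a first amplifier placed next to the measured object, at the 10-mK stage of a dilution refrigerator. Such an amplifier must release very little heat and radiate very little towards its input.

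Korolev et al. showed that a HEMT in the unsaturated regime can give 10 dB at 0.5 GHz with 0.95 μW [1]. Hundreds of nanowatts were projected for low-frequency, high-impedance stages [2]. Turutanov et al. [3] designed a two-stage amplifier for the RF SQUID of a microwave single-photon counter, with a simulated gain of 15 dB at 450 MHz and a dissipation of 2 μW. Its low backaction relies on the channel electrons staying cold, which was studied at 4.2 K in [4]. Recent InP and SiGe amplifiers serve much wider bands, at hundreds of microwatts [5,6]. These works leave open how much of the dissipation is unavoidable.

Circuit theory answers parts of this question. Bode's resistance integral [7] limits the gain–bandwidth product of a stage and the noise of a tuned capacitive input [8]. Thornton studied limits that survive any passive embedding [9], and the logarithmic gain–bandwidth law of a negative resistance is due to Youla and Smilen and to Kuh and Patterson [10,11]. The noise-free logarithmic law used below belongs to this classical work. Haus and Adler found the best noise of any embedding at a single frequency [12]. We know of no earlier result that gives the joint limit on gain, noise and bandwidth for an arbitrary transistor network.

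In this paper, we derive that limit and show how to reach it. We then design an amplifier for the task of [3] with several times lower dissipation and an input brightness temperature independent of the channel temperature.

## 2. Unsaturated HEMT as a circuit element

In the ohmic regime the drain current is $I_d=K(U_{gs})U_{ds}$. The output conductance is $g_d=K$, and the transconductance is $g_m=2KU_{ds}/V_*$, where $V_*=2K/K'$.

Let $C=C_{gs}+C_{gd}$ and $\kappa=C_{gd}/C$. An ideal transformer introduces the port variables $v=v_{gs}-\kappa v_{ds}$ and $i_2=i_d+\kappa i_g$. This is transformer neutralization [13], and it removes the gate–drain feedback at all frequencies:

$$i_g=(sC+g_i)v,\qquad i_2=g_mv+(g+sC_o)v_{ds}+i_n. \tag{1}$$

Here $s$ is the complex frequency, $g=g_d+\kappa g_m$, and $C_o=C_{ds}+(1-\kappa)C_{gd}$. The conductance $g_i$ models gate loss. As in the two-temperature model [14], $g_i$ has temperature $T_g$, and the independent channel noise $i_n$ has spectral density $4k_BT_dg$, which defines $T_d$. The transformer is reversible, so (1) entails no loss of generality.

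We introduce two rates and an energy,

$$\sigma=\frac{g_m^2}{4gC},\qquad \eta=\frac{g_i}{C},\qquad E=CV_*^2 .$$

The signal power available at the drain is $\sigma C|v|^2$ (rms amplitudes). The dissipation is

$$P_{HEMT}=KU_{ds}^2=E\sigma\left(1+2\kappa U_{ds}/V_*\right)\ge E\sigma. \tag{2}$$

Thus $\sigma$ is set by the drain voltage and paid for in heat.

An *amplifier* will mean a stable connection of $N$ such transistors with a lumped, time-invariant passive network. The network may contain transformers, resistors, circulators and any feedback paths. It also includes the reactances of the source and load. The transistors share $E$, $\eta$ and $T_d$; otherwise the bounds hold with the smallest values. We write $P$ for the total channel dissipation, $G(f)$ for the transducer power gain, and $T_N=tT_d$ for the input-referred noise due to the channels. Other noise sources only add to it.

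## 3. Least dissipation at given gain, bandwidth and noise

Every amplifier obeys

$$P\ge E\int_0^\infty J\big(G(f),t(f)\big)\,df,\qquad J(G,t)=\max_{1\le\lambda\le G}\left[\ln\lambda+\frac1t\Big(1-\frac1\lambda\Big)\Big(1-\frac\lambda G\Big)\right], \tag{3}$$

with $J=0$ for $G\le1$. The function $J$ increases with $G$ and does not increase with $t$. A gain of at least $G$ and a noise of at most $tT_d$ over a band $B$ therefore cost at least $EBJ(G,t)$.

Put $\nu=tG$. The bracket in (3) is concave in $\lambda$ and stationary at $\lambda^2-\nu\lambda-G=0$, which gives

$$J=\begin{cases}\ln\dfrac{\nu+\sqrt{\nu^2+4G}}2+\dfrac{G+1-\sqrt{\nu^2+4G}}{\nu},&\nu\le G-1,\\[2mm] \ln G,&\nu\ge G-1.\end{cases} \tag{4}$$

At high gain and fixed $t<1$, $J\approx\ln(Gt)+1/t-1$.

**Derivation of the bound.** Regard drain $j$ as a generator with internal conductance $g_j$. It emits a power wave $y_j=\xi_j+n_j$, where $\xi_j=-\sqrt{\sigma_jC_j}\,v_j$ and the $n_j$ are independent with spectral density $k_BT_d$. Everything else, including $C$, $C_o$ and $g_i$, is passive. If $a$ is the wave incident from the source and $b$ is the wave delivered to the load, then

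$$\xi=Fa+Ly,\qquad b=\alpha a+u^Ty,\qquad |\alpha|^2+\|u\|^2\le1. \tag{5}$$

Here $F$ and $u$ are vectors, $L$ is an $N\times N$ matrix, and the inequality expresses passivity.

Let $Z_j$ be the impedance across gate $j$ with all generators silent. The power $|v_j|^2/(4\,\mathrm{Re}\,Z_j)$ available there cannot exceed the incident power $|a|^2+\|y\|^2$, whatever $a$ and $y$ are. Hence

$$|F_j|^2+\sum_k|L_{jk}|^2\le4\sigma_jC_j\,\mathrm{Re}\,Z_j .$$

Bode's theorem [7] states that a passive impedance shunted by a capacitance $C$ has $\int_0^\infty\mathrm{Re}\,Z\,df\le1/(4C)$. Summing over gates, with $\|L\|$ the Frobenius norm, we get

$$\int_0^\infty\big(\|F\|^2+\|L\|^2\big)\,df\le\sum_j\sigma_j. \tag{6}$$

In particular, the rational matrix $L$ has no poles on the imaginary axis and is $O(1/s)$ at infinity. By passivity it has no poles in the right half-plane.

Stability means that $D=I-L$ is invertible for $\mathrm{Re}\,s\ge0$. The function $\psi=\ln\det D+\mathrm{tr}\,L$ is then analytic there and is $O(s^{-2})$. Closing the contour gives $\int_0^\infty\mathrm{Re}\,\psi\,df=0$, a multivariable form of Bode's sensitivity integral. We may therefore subtract $2\,\mathrm{Re}\,\psi$ from the integrand of (6).

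Let $d_j$ be the singular values of $D$, and let $\varphi(q)=q-1-\ln q\ge0$. Then

$$\|L\|^2-2\,\mathrm{Re}\,\psi=\|D\|^2-N-\ln|\det D|^2=\sum_j\varphi(d_j^2).$$

Keeping only the smallest singular value $d$, we obtain

$$\int_0^\infty\big[\|F\|^2+\varphi(d^2)\big]\,df\le\sum_j\sigma_j. \tag{7}$$

The integrand is non-negative, so it remains to bound it at a frequency where $G>1$.

Solving (5) gives $b=(\alpha+z^TF)a+z^Tn$, where $D^Tz=u$. The output noise in units of $k_BT_d$ is $\|z\|^2=\nu$, and $\|u\|^2\ge d^2\nu$. Hence

$$\sqrt G\le|\alpha|+\sqrt\nu\,\|F\|,\qquad|\alpha|^2\le1-d^2\nu .$$

In particular $\nu>0$. For $\lambda>1$, the Cauchy–Schwarz inequality yields

$$G\le\lambda(1-d^2\nu)+\frac{\lambda}{\lambda-1}\,\nu\|F\|^2 .$$

With $\mu=(G-\lambda)/\nu$, this reads $\|F\|^2\ge(\lambda-1)d^2+\mu(1-1/\lambda)$. Therefore

$$\|F\|^2+\varphi(d^2)\ge\ln\lambda+\mu(1-1/\lambda)+\varphi(\lambda d^2). \tag{8}$$

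Dropping the last term, maximizing over $\lambda$, and using (2) and (7) proves (3).

**Circuits that reach the bound.** Here we take $\kappa=C_o=g_i=0$. We use two standard lossless ladders [10,11,15], in band-pass form. Let $h$ be the Butterworth polynomial of order $m$, with $|h|^2=1+\Omega^{2m}$. The band edge $\Omega=\pm1$ is placed just outside $B$, and we let $m\to\infty$.

(i) A ladder fed by a resistive generator and ending in the gate capacitance has the reflection coefficient $\pm h(-s)/h(s)$. It produces the drain wave $\sqrt x\,a/h(s)$. Bode's integral holds with equality, so $\sigma\to Bx$.

(ii) A conductance $-g_-$ shunted by $C$ can be stably coupled to a resistor with reflection gain $(R+\Omega^{2m})/(1+\Omega^{2m})$. This requires

$$\frac{g_-}{C}=\pi B\,\frac{R^{1/2m}-1}{\sin(\pi/2m)}\to B\ln R .$$

A current source $i$ across $-g_-$ then delivers the in-band power $(R-1)|i|^2/4g_-$ to the resistor.

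Now form a stage in which a circulator directs the incoming wave into ladder (i). Pass the drain wave through a matched filter $1/h$. The reflected and filtered waves then both have the phase of $h^{-2}$, and a directional coupler adds them with weights $\cos\theta$ and $\sin\theta$. In the band, the stage has amplitude gain $\cos\theta+\sqrt x\sin\theta$ and adds output noise $k_BT_d\sin^2\theta$. A chain of such stages has no loops and is stable.

Label the stages by $\tau$, running from 1 to $\lambda$ in steps $\Delta\tau$, and choose

$$\tan^2\theta=\frac{\Delta\tau}{\tau+\mu},\qquad x=\frac{(\tau+\mu)\Delta\tau}{\tau^2}.$$

The stage power gain is $(1+\Delta\tau/\tau)^2/[1+\Delta\tau/(\tau+\mu)]$. As $\Delta\tau\to0$, the accumulated gain tends to $G(\tau)=\tau^2(1+\mu)/(\tau+\mu)$, and

$$G=\frac{\lambda^2(1+\mu)}{\lambda+\mu},\qquad t=\int_1^\lambda\frac{d\tau}{(\tau+\mu)G(\tau)}=\frac{1-1/\lambda}{1+\mu},\qquad\frac P{EB}=\ln\lambda+\mu\Big(1-\frac1\lambda\Big). \tag{9}$$

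The first two relations express $\lambda^2-\nu\lambda-G=0$ and $\mu\nu=G-\lambda$. They cover every $t\le1-1/G$, and the third then equals $J(G,t)$. For larger $t$, take $\mu=0$. Thus $EBJ(G,t)$ is the exact infimum of the dissipation.

**Gate loss.** A lossy transistor with $\sigma\le\eta$ is passive. For $\sigma>\eta$, the quadratic form of its conductance matrix is

$$g\Big(v_{ds}+\sqrt{\sigma C/g}\;v\Big)^2-(\sigma-\eta)Cv^2 .$$

Adding a suitable multiple of $v$ to $v_{ds}$ turns this into the form of a transistor with $g_i=0$ and rate $\sigma-\eta$. The remaining difference between the two matrices is antisymmetric, that is, a gyrator. A lossy transistor is therefore a loss-free one with rate $\sigma-\eta$ in a passive embedding.

Since $J\ge\ln G$, the derivation above gives $\sum_j\max(\sigma_j-\eta,0)\ge B\ln G$. For $G>1$ at least one transistor is active, so

$$P\ge E(\eta+B\ln G). \tag{10}$$

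This too is sharp for $\kappa=C_o=0$. Imposing $v_{ds}=-(g_m/2g)v$ on one transistor produces the conductance $-(\sigma-\eta)C$, and ladder (ii) with a circulator approaches equality.

For comparison, consider a conventional cascade, in which each neutralized transistor feeds only the next one. Its available stage gains satisfy $x_j\le\sigma_j/\eta$ and $\int x_j\,df\le\sigma_j$. Since $G\le\prod x_j$ and $x\ge e\ln x$, every such cascade needs

$$P\ge eE\max(B,\eta)\ln G. \tag{11}$$

## 4. Isolation from the hot channel without circulators

Ferrite circulators are undesirable near a SQUID. The following circuit avoids them by combining two old devices, the neutralizing bridge and Armstrong's regeneration [16].

Add a dummy admittance $sC+g_i$ equal to that of the first gate. A hybrid transformer connects both to two nodes, A and Y, so that

$$v=v_A\cos\chi+v_Y\sin\chi,\qquad v_{dummy}=-v_A\sin\chi+v_Y\cos\chi. \tag{12}$$

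This transformation is orthogonal. Each node therefore sees the admittance $sC+g_i$, with no mutual term.

Connect the drain to node Y alone, through a winding that imposes $v_{ds}=-\rho v_Y$ with $\rho=g_m\sin\chi/2g$. Put $g_A=\sigma_1C\cos^2\chi$ and $g_Y=\sigma_1C\sin^2\chi$. By (1), the currents drawn from the nodes are

$$\begin{aligned}i_A&=(sC+g_i)v_A,\\ i_Y&=\big[s(C+\rho^2C_o)+g_i-g_Y\big]v_Y-2\sqrt{g_Ag_Y}\;v_A-\rho i_n .\end{aligned} \tag{13}$$

The signal source feeds node A, whose equation contains neither $v_Y$ nor $i_n$. It sees a passive one-port at all frequencies. With the passive parts at temperature $T_0$, the input brightness temperature obeys

$$T_b\le\max(T_g,T_0), \tag{14}$$

however hot the channels and the load may be. The reverse-transmission term in Eq. (3) of [3] is absent.

Node Y carries the negative conductance $-g_Y$. Let $p=g_A|v_A|^2/P_{av}$, where $P_{av}$ is the available source power. The signal current at Y has mean square $4g_YpP_{av}$, and the channel noise has density $4k_BT_dg_Y$. The first channel therefore contributes $T_d/p$ to $T_N$. A second transistor, driven from Y, presents its passive drain to the load and contributes $T_d/G$ when matched.

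This circuit nearly reaches (3). Again take $\kappa=C_o=g_i=0$. Use ladder (i) at node A, which costs $EBp$, and ladder (ii) at node Y, which costs $EB\ln R$.

Terminate the latter ladder in a hybrid. Its conjugate arms carry ladder (i) of the second transistor, with $x=1$, and the dual of that ladder. Its fourth arm carries a cold resistor. The two reflections cancel at the hybrid input, so the termination is a pure resistance, and the gate ladder receives half of the power. Thus $G=p(R-1)/2$, and

$$\frac{P}{EB}\to p+1+\ln\Big(1+\frac{2G}p\Big),\qquad t=\frac1p+\frac1G. \tag{15}$$

For every $p\ge1$, this exceeds the absolute minimum $J(G,t)$ by less than

$$2+\ln2+2p^2/G. \tag{16}$$

To see this, note that $\nu=1+G/p$. If $\nu\le G$, the choice $\lambda=\nu$ in (3) gives $J\ge\ln\nu+p-1-2p/\nu$, while (15) is below $p+1+\ln2\nu$. If $\nu>G$, then $J=\ln G$ and $p-1<p/G$, and (16) follows again.

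At high gain, two transistors without circulators thus need a factor approaching $e$ less power than any cascade (11).

## 5. Cooled HEMT amplifier with sub-microwatt dissipation

We now give a finite circuit that includes the parasitics of (1). The transistor is the MGF4937AM, with parameters inferred from [3]:

- The current of 33.6 μA at 30 mV gives $K=1.12$ mS.
- The bias-resistor power of 13.6 μW gives $U_{gs}=-0.405$ V. With the fitted threshold of −0.46 V and the square law used in [3], $V_*=55$ mV.
- The input impedance of 600 Ω, read as capacitive, gives $C=0.59$ pF.

Hence $E=1.8$ fJ. We assume $\kappa\le1/2$ and $C_o\le C$. The gate quality factor $Q_g=\omega_0/\eta$ is not reported in [3], so we treat three values. We require 15 dB over the full width of the SQUID tank, $B=f_0/100=4.5$ MHz.

Without gate loss, (4) gives limits of 28 nW for $T_N=T_d$ and 69 nW for $T_N=0.1T_d$.

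Put $\Omega_B=2\pi B$ and $\varepsilon=\eta/\Omega_B=100/Q_g$. Every capacitance is tuned to $f_0$ by a parallel inductor, and every series branch is a series resonator. The circuit equations then depend only on $S=(s+\omega_0^2/s)/\Omega_B$. In the band, $S$ is imaginary and $w=|S|^2\le1$. We measure admittances in units of $C\Omega_B=1/(60\ \mathrm{k\Omega})$.

**Input circuit.** A transformer brings the 5-kΩ tank to the admittance $1+S$. A series branch of impedance $lS$, with $l=2/(1+\varepsilon)$, joins it to node A, whose admittance is $\varepsilon+S$. With $\gamma_A=g_A/C\Omega_B$,

$$p=\frac{4\gamma_A}{|\Delta|^2},\qquad\Delta=1+\varepsilon+2S+lS(1+S)(\varepsilon+S). \tag{17}$$

For $\varepsilon=0,1,3$, respectively,

$$|\Delta|^2=1-4w^2(1-w),\qquad4+w(1-w)^2,\qquad16-\tfrac{15}4w+\tfrac12w^2+\tfrac14w^3 .$$

In the band these are at most 1, 112/27 and 16.

**Interstage circuit.** The capacitance of node Y is $c_1C$, where $c_1=1+\rho^2C_o/C$. A cold resistor gives the extra capacitance the same loss rate $\eta$. We set $g_Y=(\gamma+\varepsilon)c_1C\Omega_B$, so that the node admittance is $c_1(S-\gamma)$.

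A series branch $l'S$ leads through a transformer to the second gate. A cold shunt resistor brings the transformed gate admittance to $c_2(S+\gamma+1)$, which is possible for $\gamma+1\ge\varepsilon$. Put $r_k=1/(l'c_k)$. The transimpedance from Y to the second gate is $1/(l'c_1c_2\Pi)$, where

$$\Pi=S(S-\gamma)(S+\gamma+1)+r_1(S+\gamma+1)+r_2(S-\gamma).$$

Both sets of values of $\gamma,r_1,r_2$ in Table 1 give

$$\Pi=\big(S+\tfrac12\big)\big(S^2+\tfrac12S+1\big),\qquad|\Pi|^2=\tfrac14+w\big(w-\tfrac34\big)^2\le\tfrac5{16}. \tag{18}$$

The roots of $\Pi$ lie in the left half-plane. The input circuit is passive and the second transistor is unilateral, so the amplifier is stable with any passive source and load.

The second drain is tuned and transformed to 50 Ω. Its capacitance reduces the in-band gain by less than 0.01%. Apart from this factor, with $\gamma_2=\sigma_2/\Omega_B$,

$$G=\frac{4p(\gamma+\varepsilon)\gamma_2r_1r_2}{|\Pi|^2}\ge\frac{64}5\,p_{\min}(\gamma+\varepsilon)\gamma_2r_1r_2. \tag{19}$$

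**Operating points.** The first transistor needs $\sigma_1/\Omega_B=\gamma_A+(\gamma+\varepsilon)c_1$. Since $\rho^2=g_Y/g$ and $C\Omega_B/K=0.0149$, we have $c_1\le1/[1-0.0149(\gamma+\varepsilon)]$.

By (2), $\zeta=U_{ds}/V_*$ solves $\zeta^2/(1+2\kappa\zeta)=\sigma C/K$, and $P_{HEMT}=KV_*^2\zeta^2$. Table 1 uses the worst allowed $\kappa$ and $C_o$. As in [3], only channel power is counted, and the bias resistors belong at a warmer stage.

**Table 1. Calculated parameters for a gain above 15 dB throughout 4.5 MHz at 450 MHz**

| Gate quality factor $Q_g$ | ∞ | 100 | 100/3 |
|---|---|---|---|
| $\gamma_A$; $\gamma$; $\gamma_2$ | 0.5; 1; 0.5 | 1; 1; 0.52 | 1; 2; 0.16 |
| $r_1$; $r_2$ | 5/4; 2 | 5/4; 2 | 3; 17/4 |
| $p_{\min}$ | 2 | 27/28 | 1/4 |
| Lower bound (19) on $G$ | 32 | 32.09 | 32.64 |
| Channel noise $T_N/T_d$, at most | 0.54 | 1.07 | 4.04 |
| $U_{ds}$ of the two HEMTs, mV | 8.9; 5.0 | 13.1; 5.1 | 19.8; 2.8 |
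| **Total dissipation, nW, at most** | **117** | **220** | **448** |
| Reduction from the 2 μW of [3] | 17 | 9 | 4.4 |
| Limit (10) for any circuit, nW | 28 | 78 | 179 |
| Limit (11) for any cascade, nW | 75 | 474 | 1420 |

With lossy gates, the finite circuit uses less than half the power of any possible cascade. With loss-free gates, passing the cascade limit requires longer ladders, for which (15) gives 50 nW.

Consider the middle column in more detail. The gain ripple is below 1.2 dB, and the input accepts at least 27/28 of the available power. For $T_g=T_0$, the losses at node A, node Y and the second gate add input noise, in units of $T_0$,

$$(1-w+w^2)+\frac1{2p}+\frac{2}{5p}\Big[\big(\tfrac54-w\big)^2+w\Big]<2.2 .$$

The saving in power requires accurate adjustment. A relative increase $\delta$ of the first $g_m$ changes $\gamma$ to $1+4\delta$ in the negative conductance. The Hurwitz criterion then gives stability for $\delta<1/16$, and $\delta=1\%$ raises the centre gain by about 1.5 dB.

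A bridge imbalance $\delta C$ couples nodes A and Y by the susceptance $M=100(\delta C/C)\sin\chi\cos\chi$. At the band centre the net conductance at Y is about 1/4. To leading order in $M$, the first channel then adds about $32M^2T_d$ to $T_b$. A balance of $10^{-4}$ keeps this below $10^{-3}T_d$, so the bridge needs trimming at low temperature.

## 6. Conclusions

An unsaturated-HEMT amplifier with gain $G$, bandwidth $B$ and channel noise $tT_d$ dissipates at least $CV_*^2B\,J(G,t)$, whatever its topology. The bound is exact for transistors without parasitics. With gate loss and no noise constraint, the limit is $CV_*^2(\eta+B\ln G)$. The exact noise law for lossy gates remains open, although (3) still holds as a bound.

A two-transistor bridge comes within an additive term of (3) without circulators, and its balanced input is decoupled from the channels and the load. For the single-photon counter of [3], it gives more than 15 dB across the tank bandwidth with 4 to 17 times less dissipation.

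These results hold in a lumped, classical small-signal model with ideal transformers and lossless inductors. The numerical values rest on device parameters inferred from [3]. The circuit has been neither simulated nor built.
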